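\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\logDR}{\mathsf{logDR}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\aj}{\mathsf{aj}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Murphy's Law for the Double Double Ramification Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
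For $X$ an affine scheme of finite type over $\ZZ$, the number of points of $X$ modulo $N$ is shown to be the nearest integer to a normalized intersection number of a double double ramification cycle with a fixed boundary stratum of $\Mb_{g,n}$, for ramification data polynomial in $N$. In rank three there is an exact formula for prime $N$. Already in genus two, computing the cycle is $\#\mathsf P$-hard under randomized reductions. The proofs rest on a formula which lowers the genus of a higher double ramification cycle by one.
\end{abstract}

\maketitle

\section{Introduction}

A collection $A=(a_1,\dots,a_n)$ of vectors in $\ZZ^r$ with sum zero determines the locus
$$
\Big\{(C,x_1,\dots,x_n):\ \cO_C\big(\textstyle\sum_i a_i^jx_i\big)\cong\cO_C\ \text{ for } j=1,\dots,r\Big\}\subset\mathcal M_{g,n}
$$
of curves which map to the torus $\GG_m^r$ with prescribed orders at the punctures. We call $A$ \emph{ramification data of rank $r$}. Abel-Jacobi theory extends the virtual class of this locus to a cycle
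$$
\DR_g(A)\in\CH^{rg}(\Mb_{g,n}).
$$
For $r=1$ this is the double ramification cycle. It is given by Pixton's formula \cite{JPPZ}, and for fixed $g,n$ it is a polynomial in $A$ \cite{Pix,Sp1}. For $r=2$ it is the \emph{double double} ramification cycle, the class of rubber logarithmic maps to a toric surface \cite{RK}.

The double double cycle is not the product of two double ramification cycles. One has to multiply their logarithmic lifts on a blowup of $\Mb_{g,n}$ and push the result forward \cite{HPS,HS}. The outcome is tautological \cite{HS,MR}, and Holmes and Schwarz raised the prospect of a formula for it in the standard generators, as in rank one. This problem is one of the motivations for the formula for the logarithmic cycle in \cite{HMPPS}, and for Molcho's smooth modular blowups \cite{Mol}. These works compute $\DR_g(A)$ for any given $A$. However, the blowup changes with $A$, and they do not describe how the answer depends on $A$. The cases that have been worked out are mild. On curves of compact type the cycle is polynomial (see \cite{BR}), in genus one it is computed in \cite[Remark 74]{HMPPS}, and a refinement of it satisfies a multiple cover formula \cite{BCK}.

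We show that in general the dependence on $A$ is as complicated as the arithmetic of an arbitrary scheme. For a stable graph $\Gamma$, let $\xi_\Gamma:\Mb_\Gamma=\prod_v\Mb_{g_v,n_v}\to\Mb_{g,n}$ be the gluing map, and put
$$
\langle A\rangle_\Gamma=\int_{\Mb_\Gamma}\xi_\Gamma^*\,\DR_g(A).
$$

\begin{theorem}\label{thm:main}
Let $X$ be an affine scheme of finite type over $\ZZ$. There are a stable graph $\Gamma$, integers $c,l$, and rank two data $A(N)$ with entries in $\ZZ[N]$, such that for every integer $N\ge2$
$$
\Big|\,(-24)^{l}\,N^{-c}\,\langle A(N)\rangle_\Gamma-\#X(\ZZ/N\ZZ)\,\Big|<\frac1N .
$$
\end{theorem}

The genus, the number of markings and the stratum do not depend on $N$. In rank three the error can be removed at primes.

\begin{theorem}\label{thm:exact}
Let $X$ be as above. There are a stable graph $\Gamma$, integers $c,l$, and finitely many signs $\epsilon_j$ and rank three data $A_j(N)$ with entries in $\ZZ[N]$, such that for every prime $p$
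$$
(-24)^l\sum_j\epsilon_j\,\langle A_j(p)\rangle_\Gamma=p^c\,(p^2-1)^l\;\#X(\mathbb F_p).
$$
\end{theorem}

So the local factors of every elliptic curve over $\mathbb Q$, for instance, can be read off from these cycles. We do not know whether such an exact formula exists in rank two.

In rank one, polynomiality makes $\langle A\rangle_\Gamma$ computable in time polynomial in the number of digits of $A$, and makes its growth in polynomial families decidable. Rank two is very different.

\begin{theorem}\label{thm:hard}
Consider rank two data, written in binary.
\begin{enumerate}
\item There is a stable graph $\Gamma$ of genus $2$ with $6$ legs for which $A\mapsto\langle A\rangle_\Gamma$ is $\#\mathsf P$-hard under randomized polynomial time reductions. A polynomial time algorithm for this function would factor integers in polynomial time.
\item There is a stable graph for which it is $\mathsf{NP}$-hard under deterministic reductions.
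\item There are a stable graph $\Gamma$ and an integer $c$ for which no algorithm decides, given data $A(N)$ with entries in $\ZZ[N]$, whether $\langle A(N)\rangle_\Gamma=o(N^c)$.
\end{enumerate}
\end{theorem}

Thus, unless factoring is easy, $\DR_2(A)$ is not a combination of fixed classes whose coefficients are closed expressions in polynomials, integer parts, greatest common divisors or Dedekind sums. Unconditionally, we show in section \ref{sec:example} that it is not quasi-polynomial even along a ray. None of this conflicts with \cite{HMPPS}, where the number of terms grows with $A$.

The geometric input is a formula valid in all ranks. Let $H=(\Mb_{0,4})^r$. Joining the last two markings of a curve by a chain of $r$ rational curves, each carrying two new markings, gives maps
$$
\Mb_{g,n+2}\xleftarrow{\ \pi\ }\Mb_{g,n+2}\times H\xrightarrow{\ \xi\ }\Mb_{g+1,n+2r}.
$$
Write $x_+=\max(x,0)$. For $w\in\ZZ^r$ and $\mathbf c=(c_1,\dots,c_r)\in(\ZZ^r)^r$, put
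\begin{equation}\label{eq:kernel}
k(w;\mathbf c)=\Big(|\det(c_1,\dots,c_r)|-\sum_{j=1}^r|\det(c_1,\dots,c_{j-1},w,c_{j+1},\dots,c_r)|\Big)_+ .
\end{equation}
Its graph is a pyramid over the convex hull of the $\pm c_j$; in particular it vanishes for all but finitely many $w$.

\begin{theorem}\label{thm:loop}
Give the markings on the $j$-th rational curve the weights $c_j,-c_j$. Then
$$
\pi_*\,\xi^*\,\DR_{g+1}(A,c_1,-c_1,\dots,c_r,-c_r)=\sum_{w\in\ZZ^r}k(w;\mathbf c)\;\DR_g(A,w,-w).
$$
\end{theorem}

The passage from here to Theorem \ref{thm:main} is short. By Theorem \ref{thm:loop}, each loop of $\Gamma$ acts as a summation over a lattice point $w$. An elliptic component through which $w$ flows contributes $-\gcd(w)^2/24$. Finally, for a polynomial $P$ and large $M$, the number $\gcd(x+M,\,z-P(-M))$ is large exactly when $z=P(x)$. So the sums can be made to count solutions of equations.

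The first half of the proof of Theorem \ref{thm:loop}, which decomposes the boundary according to the slope on a node and expresses the gluing condition by a piecewise linear function, follows Spelier's splitting formula in rank one \cite{Sp2}. That formula builds on unpublished work of Zvonkine, and a loop theorem for general targets has since been proved by Herr, Holmes and Spelier \cite{HHS}. Those results involve further logarithmic insertions. Our observation is that integrating over $H$ removes the insertions and leaves the numbers \eqref{eq:kernel}. The form of Theorems \ref{thm:main} and \ref{thm:exact} is modelled on the universality theorems of Belkale and Brosnan \cite{BB} and Vakil \cite{Vak}. The complexity of Gromov-Witten invariants has been studied in \cite{PRX}, for flag varieties in genus zero.

We assume familiarity with logarithmic curves and piecewise linear functions at the level of \cite{Mol}. The splitting statements we need are proved below.

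\section{Higher Double Ramification Cycles}

We work over $\mathbb C$, with rational Chow groups and fine saturated logarithmic structures. On a smooth stack with normal crossings boundary, we identify sections of $\overline M^{\gp}$, integral conewise linear functions, and divisors supported on the boundary. Refined Gysin maps commute with each other and with proper pushforward \cite{Ful,Kre,Man}; we use this freely. For an element $v$ of a lattice, $\gcd(v)$ is the greatest common divisor of its coordinates, with $\gcd(0)=0$.

\subsection{Balanced Functions}
Let $C\to S$ be a logarithmic curve, with the usual logarithmic structure at the markings. A section $\alpha$ of $\overline M_C^{\gp}\otimes\ZZ^r$ is a piecewise linear function on the dual graphs of the fibers, with a slope in $\ZZ^r$ along each oriented edge and each leg.

\begin{definition}
The function $\alpha$ is \emph{balanced with slopes $A$} if its slope along the $i$-th leg is $a_i$, and the outgoing slopes at each vertex add up to zero.
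\end{definition}

Such a function is unique up to translation, if it exists. The $\GG_m^r$-torsor $\cO(\alpha)$ of its lifts to $M_C^{\gp}\otimes\ZZ^r$ has multidegree zero. It therefore defines a section $\aj$ of $J^r$, where $J\to S$ is the Jacobian of multidegree zero line bundles.

For a stable graph, a coordinate of $A$, and a balanced assignment of integer slopes to the edges, the edge lengths for which these slopes come from a function form a cone. Only finitely many cones arise in this way. We call a smooth logarithmic blowup $\wt M\to\Mb_{g,n}$ \emph{adapted} to $A$ if each of them is a union of cones of $\wt M$. A smooth common refinement of the subdivisions which \cite{HMPPS,Mol} attach to the coordinates of $A$ is an example.

On an adapted blowup, the locus $U$ where a balanced function exists is open, and $Z=\aj^{-1}(0)\subset U$ is closed in $\wt M$. This is proved in \cite{Hol,MW} for $r=1$, and the general case follows by intersecting.

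\begin{definition}
Let $0^!$ be the Gysin map of the zero section of $J^r$. We write $\logDR_g(A)\in\CH^{rg}(\wt M)$ for the pushforward of $0^![U]$ from $Z$, and $\DR_g(A)$ for its pushforward to $\Mb_{g,n}$.
\end{definition}

The class $\logDR_g(A)$ is the product of the $r$ classes of rank one, so this is the definition of \cite{HPS,HS}. As an operational class, it acts on a cycle $\gamma$ over $\wt M$ by
\begin{equation}\label{eq:op}
\logDR_g(A)\cap\gamma=\text{the pushforward of } 0^!(\gamma|_U).
\end{equation}
Three properties follow from the definition. The cycle $\DR_g(A)$ is invariant under $GL_r(\ZZ)$. It equals $1$ for $g=0$. If the last coordinate of every $a_i$ vanishes, the excess intersection formula gives $\DR_g(A)=(-1)^g\lambda_g\,\DR_g(A')$, where $A'$ is the remaining data of rank $r-1$.

\subsection{Elliptic Curves}

\begin{lemma}\label{lem:elliptic}
Let $r\ge2$, and let $v_1,\dots,v_r\in\ZZ^r$ have sum zero. Then
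$$
\int_{\Mb_{1,r}}\DR_1(v_1,\dots,v_r)=-\frac1{24}\gcd(v_1\wedge\dots\wedge v_{r-1})^2 .
$$
\end{lemma}

\begin{proof}
The $v_i$ span a sublattice of rank less than $r$, and both sides are $GL_r(\ZZ)$-invariant. So we may assume that the last coordinates vanish, and the integrand is $-\lambda_1\DR_1(A')$. The class $\lambda_1$ is pulled back from $\Mb_{1,1}$, where it has degree $1/24$. The integral is thus $-1/24$ times the degree of $\DR_1(A')$ on the fiber $F$ of $\Mb_{1,r}\to\Mb_{1,1}$ over a smooth elliptic curve $(E,x_r)$. The curves in $F$ are of compact type, so $\aj$ is defined on all of $F$. Up to sign, it is the birational map $F\to E^{r-1}$ followed by the endomorphism of $E^{r-1}$ with matrix $(v_1,\dots,v_{r-1})$. Its degree is the square of the determinant.
\end{proof}

\section{Abel-Jacobi Theory on the Boundary}

Fix a stable graph $\Gamma$, and write $B=\Mb_\Gamma$ and $\xi=\xi_\Gamma$. Let $\cN=\bigoplus_e N_e$ be the total space of the normal bundle of $\xi$, and $i:B\to\cN$ its zero section. Give $\cN$ the normal crossings boundary formed by the preimage of the boundary of $B$ and the coordinate hyperplanes $T_e$, one for each edge. The logarithmic structures induced on $B$ by $i$ and by $\xi$ agree, and $T_e$ corresponds to the length of $e$.

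Each cone of $\cN$ is a cone of tropical curves, so it makes sense to ask that a smooth logarithmic blowup $\rho:\wt\cN\to\cN$ be adapted to $A$. Given one, put
$$
\wt B=B\times_{\cN}\wt\cN,\qquad[\wt B]^{\vir}=i^![\wt\cN].
$$
The glued curve is a logarithmic curve over $\wt B$. As before, we have the open set $U\subset\wt B$ on which it carries a balanced function, and the section $\aj$ over $U$.

\begin{lemma}\label{lem:boundary}
For every adapted $\wt\cN$ we have $\xi^*\DR_g(A)=\rho_*\,0^!\big([\wt B]^{\vir}|_U\big)$. The contribution of an open and closed subset of $U$ does not change when $\wt\cN$ is refined.
\end{lemma}

\begin{proof}
Under a refinement $\wt\cN'\to\wt\cN$, the set $U$ and the section $\aj$ pull back, and $[\wt\cN']$ pushes forward to $[\wt\cN]$. This proves the second claim, and shows that it suffices to prove the first for one adapted blowup.

Let $\mathcal A$ be the Artin fan of the stack of tropical curves \cite{CCUW}. Both $\Mb_{g,n}$ and $\cN$ have smooth strict maps to $\mathcal A$, and these agree on $B$. Choose a smooth adapted subdivision $\sigma:\wt{\mathcal A}\to\mathcal A$, and let $\wt M$ and $\wt\cN$ be its pullbacks. Their fibers over $B$ are the same. The map $\sigma$ is a local complete intersection, as its source and target are smooth, and
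$$
\xi^![\wt M]=\xi^!\sigma^![\Mb_{g,n}]=\sigma^![B]=i^!\sigma^![\cN]=[\wt B]^{\vir}.
$$
Now apply \eqref{eq:op} and push forward.
\end{proof}

For separating nodes this gives the following known formula; compare \cite{HSp}.

\begin{lemma}\label{lem:tree}
Suppose $\Gamma$ is a tree. Extend $A$ to the unique balanced assignment of slopes on $\Gamma$, and let $A_v$ be the outgoing slopes at $v$. Then $\xi^*\DR_g(A)=\boxtimes_v\DR_{g_v}(A_v)$.
\end{lemma}

\begin{proof}
The glued curve has a balanced function with slopes $A$ exactly when each piece has one with slopes $A_v$. So if each $\wt M_v$ is adapted to $A_v$, the pullback of $\cN$ to $\prod_v\wt M_v$ is adapted to $A$, and $[\wt B]^{\vir}=[\prod_v\wt M_v]$. The Jacobian and the section $\aj$ are the products of those of the pieces. Apply Lemma \ref{lem:boundary}.
\end{proof}

\section{Loops}

We now prove Theorem \ref{thm:loop}. Write $M=\Mb_{g,n+2}$ and $B=M\times H$. Let $C_0$ be the curve of genus $g$, with last markings $p,q$. Let $C_j$ be the $j$-th rational curve, with markings $p_j,q_j,y_j,y_j'$. The glued curve $C$ is obtained by identifying $p\sim p_1$, $q_1\sim p_2$, \dots, $q_r\sim q$. The weights of $y_j,y_j'$ are $c_j,-c_j$.

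\subsection{Slopes}
A balanced function on $C$ has the same slope $w\in\ZZ^r$ on all $r+1$ new edges, oriented along the chain from $p$ to $q$. This slope is locally constant on $U$, so $U=\coprod_wU_w$ with finitely many nonempty terms. By Lemma \ref{lem:boundary},
\begin{equation}\label{eq:decomp}
\xi^*\DR_{g+1}(A,c_1,-c_1,\dots,c_r,-c_r)=\sum_w\Xi_w,\qquad\Xi_w=\rho_*\,0^!\big([\wt B]^{\vir}|_{U_w}\big),
\end{equation}
and each $\Xi_w$ may be computed on a blowup of its own.

Fix any $w\in\ZZ^r$. Choose $\wt M\to M$ adapted to $(A,w,-w)$. Let $U^0\subset\wt M$ be the locus where $C_0$ has a balanced function $\alpha_0$ with these slopes, and $Z^0\subset U^0$ the zero locus of its Abel-Jacobi section. The value of $\alpha_0$ at the vertex of $q$, minus its value at the vertex of $p$, is a $\ZZ^r$-valued boundary divisor on $U^0$. Let $\delta$ be its closure in $\wt M$.

The curve $C_j$ has genus zero, so it always has a balanced function with slopes $(-w,w,c_j,-c_j)$. Two boundary divisors $D_j^+,D_j^-$ of the $j$-th factor of $H$ separate $p_j$ from $q_j$. On the corresponding edges, oriented from $p_j$ to $q_j$, the slopes are $w+c_j$ and $w-c_j$. On $\cN_1=\cN\times_M\wt M$, define
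\begin{equation}\label{eq:phi}
\phi=(\phi^1,\dots,\phi^r)=w\sum_eT_e+\sum_{j=1}^r\big((w+c_j)D_j^++(w-c_j)D_j^-\big)-\delta .
\end{equation}
Over $U^0$, this measures the failure of the functions on the pieces to close up around the loop.

Choose a smooth blowup $\rho_1:\wt\cN\to\cN_1$, adapted to the data on $C$, such that each $\phi^k$ has constant sign on each cone. Then $\phi^k_+$ and $\phi^k_-=\phi^k_+-\phi^k$ are effective divisors on $\wt\cN$ with disjoint supports. The set $U_w$ consists of the points of $\wt B$ over $U^0$ at which $\phi$ vanishes.

\begin{lemma}\label{lem:holonomy}
We have $\Xi_w=\rho_*\big(\phi^1_+\cdots\phi^r_+\cdot\logDR_g(A,w,-w)\cap[\wt B]^{\vir}\big)$.
\end{lemma}

\begin{proof}
Let $J,J_0$ be the Jacobians of $C,C_0$. Restriction gives an exact sequence
$$
1\to\GG_m^r\to J^r\to J_0^r\to1,
$$
and takes $\aj$ to the Abel-Jacobi section of $C_0$. Hence $0^!=1^!\circ0_0^!$, where $0_0$ is the zero section of $J_0^r$ and $1$ is the unit of $\GG_m^r$. Let $W\subset\wt B$ be the preimage of $Z^0$, which is closed. By \eqref{eq:op}, applying $0_0^!$ to $[\wt B]^{\vir}$ over $U^0$ gives a class $\gamma$ on $W$ which pushes forward to $\logDR_g(A,w,-w)\cap[\wt B]^{\vir}$. On $W\cap U_w$ the section $\aj$ takes values in $\GG_m^r$, and $\Xi_w$ is the pushforward of $1^!(\gamma|_{W\cap U_w})$.

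We extend $\aj$ to all of $W$. Locally on $W$, the balanced function on each piece $C_j$ lifts to a section $f_j$ of $M^{\gp}_{C_j}\otimes\ZZ^r$. For $j=0$ this is the definition of $Z^0$, and for $j>0$ it holds because the genus is zero. Each $f_j$ is unique up to $M_W^{\gp}\otimes\ZZ^r$. The sheaf $M^{\gp}_{C_j}$ is the restriction of $M_C^{\gp}$, also at the new nodes. At such a node the two adjacent sections have the same slope $w$, so their ratio lies in $M_W^{\gp}\otimes\ZZ^r$. The product of these $r+1$ ratios around the loop is independent of the choice of the $f_j$. It is therefore a global section
$$
u=(u^1,\dots,u^r)\in H^0(W,M_W^{\gp})\otimes\ZZ^r,
$$
and for one of the two orientations of the loop it lifts $\phi$. Where $\phi$ vanishes, we can rescale the $f_j$ so that all ratios but one equal $1$. The $f_j$ then trivialize $\cO(\alpha)$ on the pieces, and the unit $u$ is its gluing parameter. So $u$ agrees with $\aj$ on $W\cap U_w$, up to inversion in $\GG_m^r$.

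The section $u^k$ identifies $\cO(\phi^k_+)$ with $\cO(\phi^k_-)$ on $W$. The canonical sections of these two line bundles have no common zero, so they define a map $W\to\PP^1$. It pulls $\cO(1)$ back to $\cO(\phi^k_+)$, and the preimage of $\GG_m$ is the locus $\phi^k=0$, on which the map is $u^k$. We obtain $W\to(\PP^1)^r$ under which the preimage of $\GG_m^r$ is $W\cap U_w$. Thus $1^!(\gamma|_{W\cap U_w})$ is the refined pullback of the point $(1,\dots,1)\in(\PP^1)^r$. Its pushforward to $W$ is $\phi^1_+\cdots\phi^r_+\cap\gamma$.
\end{proof}

\subsection{Integrating over the Chain}
Consider the class
$$
\mathsf K=i^*\rho_{1*}(\phi^1_+\cdots\phi^r_+)\in\CH^r(\wt M\times H).
$$
Since $\dim H=r$ and $\wt M$ is irreducible, the pushforward of $\mathsf K$ to $\wt M$ is a multiple $k_w[\wt M]$ of the fundamental class. Lemma \ref{lem:holonomy} and the projection formula give
\begin{equation}\label{eq:push}
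\pi_*\Xi_w=k_w\,\DR_g(A,w,-w).
\end{equation}
The number $k_w$ can be computed over a general point of $M$, where $\delta$ plays no role.

\begin{lemma}\label{lem:degree}
We have $k_w=k(w;\mathbf c)$.
\end{lemma}

\begin{proof}
Let $\cN_H$ and $\wt\cN_H$ be the fibers of $\cN$ and $\wt\cN$ over a general point of $M$. Identify $H$ with $(\PP^1)^r$, with toric boundary the $D_j^\pm$. Each $C_j$ contains two of the new nodes, and the cotangent classes on $\Mb_{0,4}$ have degree one. So $\bigotimes_eN_e$ restricts to $\cO(-2,\dots,-2)$ on $H$. The total space $Y$ of this line bundle is a smooth toric variety. Its fan lies in $\RR^r\times\RR$, and has rays $(0,1)$ and $(\pm e_j,1)$, corresponding to the zero section $H$ and to the preimages of the $D_j^\pm$. The support of the fan is $\{(x,h):h\ge\sum|x_j|\}$, and the conewise linear function of the divisor $H$ is
$$
\eta(x,h)=\big(h-\textstyle\sum_j|x_j|\big)_+ .
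$$

Multiplication of the coordinates is a flat map $\mu:\cN_H\to Y$. It takes the zero section identically to the zero section, and $\mu^*H=\sum_eT_e$. Let $\chi:\GG_m^{r+1}\to\GG_m^r$ be the homomorphism defined on the torus of $Y$ by the linear map
$$
\Phi:\ZZ^r\times\ZZ\to\ZZ^r,\qquad\Phi(x,h)=hw+\textstyle\sum_jx_jc_j .
$$
Evaluating $\Phi$ on the rays and comparing with \eqref{eq:phi}, we see that $\phi$ is the divisor of $\chi\circ\mu$. Hence $\chi\circ\mu$ extends to a morphism $\wt\cN_H\to(\PP^1)^r$, and $\phi^1_+\cdots\phi^r_+$ is the class of a general fiber. A general fiber is reduced and has no component in the boundary. By flatness of $\mu$, its pushforward to $\cN_H$ is $\mu^*[F]$, where $F$ is the closure in $Y$ of a general fiber of $\chi$. So $k_w$ is the intersection number $F\cdot H$ in $Y$.

If $\Phi$ has rank less than $r$, then $F$ is empty, and all determinants in \eqref{eq:kernel} vanish. Otherwise, let $\nu=(\nu_1,\dots,\nu_r,\nu_0)\in\ker\Phi$ be the vector of signed maximal minors of $\Phi$, and write $\nu=d\nu'$ with $\nu'$ primitive and $d>0$. The cokernel of $\Phi$ has order $d$, so a fiber of $\chi$ consists of $d$ translates of the one-parameter subgroup $\nu'$. The closure of each translate meets $H$ with multiplicity $\eta(\nu')$ at one end and $\eta(-\nu')$ at the other. Therefore
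$$
k_w=\eta(\nu)+\eta(-\nu)=\big(|\nu_0|-\textstyle\sum_{j=1}^r|\nu_j|\big)_+=k(w;\mathbf c).\qedhere
$$
\end{proof}

Theorem \ref{thm:loop} follows from \eqref{eq:decomp}, \eqref{eq:push} and Lemma \ref{lem:degree}.

\section{Counting Points}

\subsection{Sums Attached to Graphs}
Let $r\ge2$. Consider variables $w_1,\dots,w_m\in\ZZ^r$ and affine forms
$$
L_{js}=b_{js}+\sum_i\epsilon_{ijs}\,w_i,\qquad 1\le j\le l,\quad 1\le s\le r-1,
$$
with $b_{js}\in\ZZ^r$ and $\epsilon_{ijs}\in\{0,\pm1\}$. We require that, among all the forms, each $w_i$ occurs at most once with coefficient $1$ and at most once with coefficient $-1$. Choose an $r$-tuple $\mathbf c_i$ of vectors in $\ZZ^r$ for each $i$.

\begin{lemma}\label{lem:network}
There is a stable graph $\Gamma$ of genus $m+l$, depending only on the $\epsilon_{ijs}$, and there are data $A$, depending linearly on the $b_{js}$ and $\mathbf c_i$ with integer coefficients, such that
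$$
(-24)^l\langle A\rangle_\Gamma=\sum_{w_1,\dots,w_m\in\ZZ^r}\ \prod_{i=1}^mk(w_i;\mathbf c_i)\ \prod_{j=1}^l\gcd(L_{j1}\wedge\dots\wedge L_{j,r-1})^2 .
$$
\end{lemma}

\begin{proof}
Take legs of weights $w_i$, $-w_i$, $b_{js}$ and $-\sum b_{js}$. We build a tree of genus $l$. For each $(j,s)$, take a rational vertex carrying the legs whose weights are the summands of $L_{js}$. For each $j$, join these $r-1$ vertices to a vertex of genus one. Join the $l$ vertices of genus one to a central rational vertex, which carries the remaining legs. Add legs of weight zero to any unstable rational vertex, and then replace each rational vertex by a trivalent tree. The resulting stratum is $(\Mb_{1,r})^l$. The outgoing slopes at its $j$-th elliptic vertex are $L_{j1},\dots,L_{j,r-1}$ and minus their sum. By Lemmas \ref{lem:tree} and \ref{lem:elliptic}, the degree of $\DR_l$ on this stratum is $(-24)^{-l}\prod_j\gcd(L_{j1}\wedge\dots\wedge L_{j,r-1})^2$.

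Now let $\Gamma$ be obtained by joining the legs $w_i$ and $-w_i$, for each $i$, by a chain of $r$ rational curves with weights given by $\mathbf c_i$. Apply Theorem \ref{thm:loop} once for each chain.
\end{proof}

\subsection{Diagonal Equations}
Fix polynomials $f_1,\dots,f_k\in\ZZ[s,t]$ in parameters $s=(s_1,\dots,s_e)$ and unknowns $t=(t_1,\dots,t_d)$, with $d\ge1$. Fix one of the two choices $q=0$ or $q=N$, and put
$$
S=\{t\in\ZZ^d:f_j(s,t)\equiv0\bmod q\text{ for all }j\},\qquad\omega(s,N)=\sum_{t\in S}\ \prod_{i=1}^d(N-|t_i|)_+ .
$$
Throughout, $N\ge2$ and $|s_i|\le N$. A \emph{power of $N$} always has an exponent independent of $s$ and $N$. Any constant, and any fixed polynomial in $s$ and $N$, is bounded by a power of $N$.

The weights $(N-|t|)_+$ add up to $N$ on each residue class modulo $N$. So if there are no parameters, $q=N$, and the $f_j$ define $X$, then
\begin{equation}\label{eq:fejer}
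\omega(N)=N^d\,\#X(\ZZ/N\ZZ).
\end{equation}

\begin{lemma}\label{lem:diagonal}
There are an integer $m\ge d$ and a power $K_0$ of $N$ with the following property. Let $K>K_0$ be a power of $N$, and set $K_i=N$ for $i\le d$ and $K_i=K$ for $d<i\le m$. Then there are $P_1,\dots,P_m\in\ZZ[s,N][x]$, of degree at most two in $x$, such that projection to the first $d$ coordinates is a bijection
$$
\Big\{x\in\ZZ^m:|x_i|<K_i,\ \sum_iP_i(x_i)=0\Big\}\longrightarrow\{t\in S:|t_i|<N\},
$$
and every $x$ on the left satisfies $|x_i|\le K_0$ for all $i$.
\end{lemma}

\begin{proof}
Given unknowns $x,y$, the equations $u-x-y=0$ and $2v-u^2+x^2+y^2=0$ define new unknowns $u=x+y$ and $v=xy$. Repeating this, we obtain an unknown for every nonconstant monomial in $t$ that occurs in the $f_j$, and the $f_j$ become linear. If $q=N$, replace each congruence by an equation $f_j-Nu_j=0$. The result is a system $E_0=\dots=E_h=0$ in $m$ unknowns, in which each $E_j$ is a sum of polynomials of degree at most two in single unknowns. Its integer solutions project bijectively onto $S$. When all $|t_i|<N$, the coordinates of a solution are bounded by a power $K_0$ of $N$.

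Let $R$ be a power of $N$ exceeding all $|E_j|$ on the box $|x_i|<K_i$. On this box, $\sum_jR^jE_j$ vanishes only if all $E_j$ do, since the first nonzero $E_j$ would be divisible by $R$. Write $\sum_jR^jE_j=\sum_iP_i(x_i)$.
\end{proof}

\subsection{Rank Two}

\begin{theorem}\label{thm:general}
There are a stable graph $\Gamma$, integers $c,l$, and rank two data $A(s,N)$ with entries in $\ZZ[s,N]$, such that for all $N\ge2$ and $|s_i|\le N$
$$
\big|(-24)^{l}N^{-c}\langle A(s,N)\rangle_\Gamma-\omega(s,N)\big|<1/N .
$$
\end{theorem}

\begin{proof}
We choose powers $K$, $L$, $M$ of $N$, in this order. Given $K$, let $K_i$ and $P_i$ be as in Lemma \ref{lem:diagonal}. Apply Lemma \ref{lem:network} to variables $w_i=(x_i,z_i)$, $1\le i\le m$, with $\mathbf c_i=((K_i,0),(0,L))$, and to the $l=m+1$ forms
$$
w_i+\big(M,-P_i(-M)\big)\quad(1\le i\le m),\qquad-\sum_iw_i-(M,0).
$$
The kernels are $k_i(x,z)=(K_iL-L|x|-K_i|z|)_+$. Since $P_i(-M)\equiv P_i(x_i)$ modulo $x_i+M$, the number $\Sigma_3=(-24)^l\langle A\rangle_\Gamma$ equals
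$$
\sum_{x,z\in\ZZ^m}\gcd\Big(M+\sum_ix_i,\ \sum_iz_i\Big)^2\ \prod_{i=1}^mk_i(x_i,z_i)\,\gcd\big(M+x_i,\ z_i-P_i(x_i)\big)^2 .
$$
We compare it with the following two sums over the solutions of $\sum_iP_i(x_i)=0$:
$$
\Sigma_2=\sum_x\prod_ik_i\big(x_i,P_i(x_i)\big),\qquad\Sigma_1=\sum_x\prod_i(K_i-|x_i|)_+ .
$$
All three sums are supported on $|x_i|<K_i$, and the first also on $|z_i|<L$.

By Lemma \ref{lem:diagonal}, $K^{d-m}\Sigma_1$ is the sum defining $\omega$, with each term multiplied by a number between $1-mK_0/K$ and $1$. Since $\omega\le N^{2d}$, we can choose $K$ so that
$$
|K^{d-m}\Sigma_1-\omega|<1/3N .
$$

Next, $k_i(x,z)/L$ and $(K_i-|x|)_+$ lie in $[0,K_i]$ and differ by at most $K_i|z|/L$. The number of terms of $\Sigma_2$ and the values $|P_i(x_i)|$ are bounded by a power of $N$ independent of $L$. So we can choose $L$ so that
$$
|L^{-m}\Sigma_2-\Sigma_1|<1/3N .
$$

Finally, each greatest common divisor in $\Sigma_3$ has the form $\gcd(M+a,b)$. The numbers $|a|$ and $|b|$, the products $\prod_ik_i$, and the number of terms are bounded by a power $Q$ of $N$ independent of $M$. For $M>Q$, the quotient $\gcd(M+a,b)^2/M^2$ is within $3Q/M$ of $1$ if $b=0$, and is at most $Q^2/M^2$ otherwise. All the $b$ vanish exactly when $z_i=P_i(x_i)$ for all $i$ and $\sum_iP_i(x_i)=0$. So we can choose $M$ so that
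$$
|M^{-2l}\Sigma_3-\Sigma_2|<1/3N .
$$
The three estimates give the theorem, with $N^c=K^{m-d}L^mM^{2l}$.
\end{proof}

Theorem \ref{thm:main} follows by taking $q=N$, dividing by $N^d$, and using \eqref{eq:fejer}.

\begin{remark}
The same proof works in every rank $r>2$. Append $e_3,\dots,e_r$ to each $\mathbf c_i$, which confines $w_i$ to $\ZZ^2$, and use $e_3,\dots,e_r$ as the additional forms at each elliptic vertex.
\end{remark}

\begin{remark}
The toric surface can be taken to be $\PP^2$ with its three coordinate lines. Write each weight as $(a,b)=(a+T,0)+(0,b+T)+(-T,-T)$, with $T$ a large power of $N$, and replace its leg by a trivalent rational tree with three legs. By Lemma \ref{lem:tree} the intersection number is unchanged, and all weights now lie on the rays of the fan of $\PP^2$.
\end{remark}

\subsection{Rank Three}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Apply Lemma \ref{lem:diagonal} to equations of $X$, with $q=N=p$ and any admissible $K$. Write $P_i(x)=x(a_ix+b_i)+d_i$. We use Lemma \ref{lem:network} with $3m$ variables.

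For $\mathbf c=(Te_1,e_2,e_3)$ with $T\ge1$, the kernel $k(w;\mathbf c)$ is $(T-|x|)_+$ when $w=xe_1$, and vanishes off the line $\ZZ e_1$. The same construction works for $e_2$. So we can take the variables to be $x_ie_1$, $y_ie_2$ and $z_ie_1$. For $x_1,\dots,x_d$ we take $T=p$. For each other variable we subtract the result for $T-1$ from the result for $T$, which replaces its weight by the indicator function of the open interval $(-T,T)$. We use $T=K$ for the remaining $x_i$. For the $y_i$ and $z_i$ we use a power of $p$ exceeding all values of $|a_ix_i+b_i|$ and $|x_i(a_ix_i+b_i)|$ for $|x_i|<K_i$.

We use $l=2m+1$ elliptic vertices, with the following forms:
$$
\begin{array}{lll}
L_{j1}&L_{j2}&\gcd(L_{j1}\wedge L_{j2})\\[2pt]\hline\\[-9pt]
(x_i,\ b_i-y_i,\ Q)&(1,-a_i,0)&\gcd(y_i-a_ix_i-b_i,\ Q)\\[2pt]
(-x_i,1,0)&(-z_i,\ y_i,\ Q)&\gcd(z_i-x_iy_i,\ Q)\\[2pt]
\big(\sum_i(z_i+d_i),\ 0,\ Q\big)&(0,1,0)&\gcd\big(\sum_i(z_i+d_i),\ Q\big).
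\end{array}
$$
Each variable occurs once with each sign, as required. The constant $Q$ can be chosen separately at each vertex. Choose $h$ so that $p^h$ exceeds the absolute value of each expression $E$ in the last column, on the range of summation. Then
$$
\gcd(E,p^h)^2-\gcd(E,p^{h-1})^2=\begin{cases}p^{2h-2}(p^2-1)&\text{if }E=0,\\0&\text{otherwise.}\end{cases}
$$
Take this difference at every elliptic vertex. The surviving terms are the solutions of $\sum_iP_i(x_i)=0$ with $|x_i|<K_i$, with $y_i$ and $z_i$ determined by $x_i$, and each has weight $\prod_{i\le d}(p-|x_i|)$. By Lemma \ref{lem:diagonal} and \eqref{eq:fejer}, the resulting signed sum of the numbers $(-24)^l\langle A_j(p)\rangle_\Gamma$ is $p^{(2h-2)l+d}(p^2-1)^l\,\#X(\mathbb F_p)$.
\end{proof}

\section{Algorithms}

We prove the three parts of Theorem \ref{thm:hard}.

\subsection{Genus Two}
Apply Lemma \ref{lem:network} with one variable $w$, the single form $w+(0,D)$, and $\mathbf c=((K,0),(0,1))$, for positive integers $K,D$. No legs of weight zero are needed, so $\Gamma$ has genus $2$ and $6$ legs. We get
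$$
-24\langle A\rangle_\Gamma=\sum_{x\in\ZZ}(K-|x|)_+\gcd(x,D)^2 .
$$
The difference of the values at $K+1$ and $K$ is $D^2+2G(K,D)$, where
$$
G(K,D)=\sum_{x=1}^K\gcd(x,D)^2 .
$$
So two intersection numbers determine $G(K,D)$. We have $G(K,D)>K$ exactly when $D$ has a prime factor at most $K$. Binary search then finds the least prime factor of $D$, which proves the claim about factoring.

Counting the subsets $I\subset\{1,\dots,n\}$ with $\sum_{i\in I}a_i\le b$, for positive integers $a_1,\dots,a_n,b$, is $\#\mathsf P$-hard; see \cite{DF}. It suffices to count those of a given size $k\ge1$. Put $W=2^{n+4}(b+\sum a_i)$, $Q=W^{15}$ and $\varepsilon=W^{-4}$. We may assume that $W$ exceeds a large absolute constant. Choose distinct primes
$$
p_i=Q\big(1+\varepsilon(a_i+\theta_i)\big),\qquad0\le\theta_i\le1/W .
$$
These conditions define intervals of length $Q^{2/3}$ inside $[Q,2Q]$. The prime number theorem holds in $[x,x+x^\vartheta]$ for $\vartheta>5/8$ \cite{Ing}, so random sampling and primality testing \cite{AKS} find the $p_i$ in expected polynomial time.

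Put $D=\prod_ip_i$, $D_I=\prod_{i\in I}p_i$, and $K=Q^k\big(1+\varepsilon(b+\tfrac12)\big)$, an integer less than $2Q^k$. Since $\gcd(x,D)^2=\prod_{p_i\mid x}\big(1+(p_i^2-1)\big)$,
$$
G(K,D)=\sum_I\lfloor K/D_I\rfloor\prod_{i\in I}(p_i^2-1).
$$
The terms with $|I|>k$ vanish. Each term with $|I|<k$ is at most $KD_I\le4Q^{2k-1}$. For $|I|=k$, we have $D_I=Q^k\big(1+\varepsilon(\sum_{i\in I}a_i+\theta)\big)$ with $0\le\theta\le n/W+W^{-2}<1/2$. So $\lfloor K/D_I\rfloor$ is $1$ if $\sum_{i\in I}a_i\le b$ and $0$ otherwise, while $\prod_{i\in I}(p_i^2-1)=Q^{2k}(1+O(W^{-3}))$. There are fewer than $W$ terms. Hence the desired count is the nearest integer to $G(K,D)/Q^{2k}$. This proves part (1).

\subsection{Higher Genus}
Manders and Adleman \cite{MA} proved that it is $\mathsf{NP}$-complete to decide, for positive integers $s_1,s_2,s_3$, whether $s_1x^2+s_2y=s_3$ has a solution in nonnegative integers. By the four squares theorem, this asks for an integer zero of
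$$
f=s_1t_1^2+s_2(t_2^2+t_3^2+t_4^2+t_5^2)-s_3 .
$$
Every zero satisfies $|t_i|<N$ for $N=1+\max s_i$. So a zero exists exactly when the integer $\omega(s,N)$, formed with $q=0$, is positive. By Theorem \ref{thm:general}, this is decided by a single number $\langle A(s,N)\rangle_\Gamma$, with $\Gamma$ fixed and $A(s,N)$ computable in polynomial time. This proves part (2).

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $f(s,t)$ such that no algorithm decides, given $s\in\ZZ$, whether $f(s,\cdot)$ has an integer zero. Apply Theorem \ref{thm:general} to $f$ with $q=0$, and fix $s$. If there is no zero, then $\omega(s,N)=0$ for all $N$. Otherwise $\omega(s,N)\ge1$ for large $N$. So $\langle A(s,N)\rangle_\Gamma=o(N^c)$ exactly when there is no zero. This proves part (3).

\section{Example}\label{sec:example}

We work out a case on $\Mb_{2,4}$. Take
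$$
A=\big((1,0),\,(-1,0),\,(0,1),\,(0,-1)\big).
$$
The cycle $\DR_2(NA)$ concerns genus two curves of bidegree $(N,N)$ in $\PP^1\times\PP^1$ which meet each toric divisor in a single point. Let $\Gamma$ be the triangle with one vertex of genus one, a rational vertex with legs $1,2$, and a rational vertex with legs $3,4$. Then $\Mb_\Gamma=\Mb_{1,2}\times\Mb_{0,4}\times\Mb_{0,4}$. Theorem \ref{thm:loop} and Lemma \ref{lem:elliptic} give
$$
\langle NA\rangle_\Gamma=-\frac N{24}\sum_{x,y\in\ZZ}(N-|x|-|y|)_+\gcd(x,y)^2 .
$$
Collect the terms with $|x|+|y|=j$, and write $\varphi$ for Euler's function. We find
$$
\langle NA\rangle_\Gamma=-\frac N6\sum_{j=1}^{N-1}(N-j)\,G(j),\qquad G(j)=\sum_{x=1}^j\gcd(x,j)^2=\sum_{d\mid j}d^2\varphi(j/d).
$$
For $N=1,\dots,6$ the values are
$$
0,\quad-\tfrac13,\quad-\tfrac72,\quad-16,\quad-\tfrac{105}2,\quad-131 .
$$

The function $N\mapsto\langle NA\rangle_\Gamma$ is not eventually quasi-polynomial. Suppose it were, with period $q$. The second difference of $-6\langle NA\rangle_\Gamma/N$ is $G(N)$, so $G(N)$ would agree with a rational function for all large $N\equiv1\bmod q$. At primes $G(p)=p^2+p-1$, so by Dirichlet's theorem this rational function is $N^2+N-1$. But $G(p^2)=p^4+p^3-p$ differs from $p^4+p^2-1$, a contradiction.

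It follows that no finite partition of the space of rank two data on $\Mb_{2,4}$ into semialgebraic sets makes $\DR_2$ quasi-polynomial on each piece. Allowing the greatest common divisors of entries or of minors as extra variables does not help, since along a ray these are monomials in $N$.

\end{document}
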